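\documentclass[aps,prapplied,onecolumn,amsmath,amssymb,longbibliography]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Witnessing and measuring memory in non-Gaussian environments with a quantum sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoherence of a quantum sensor can reveal whether its environment has memory. For Gaussian noise obeying a linear Langevin equation, revivals of the Ramsey signal witness a nonzero inertia $m$. This witness needs weak damping, and it gives false positives for non-Gaussian noise. Here we derive one that holds for any confining potential, number of coordinates and coupling strength. At equilibrium, the Ramsey signal never exceeds the Hahn echo averaged over an exponential window of length $2m/\Gamma$, where $\Gamma$ is the damping coefficient. The same inequality relates any mirror-symmetric pulse sequence to that sequence with a central $\pi$ pulse added. The area between the two decay curves therefore bounds the memory time $2m/\Gamma$ from below without a fit. Under mild integrability conditions, the supremum of this bound over sequences equals $2m/\Gamma$ in every such environment, including overdamped ones. The inequality extends to interacting quantum spin baths, and to quenched environments with a correction set by their rate of free-energy loss. We also prove that Markovian noise with an unrestricted quench can imitate any finite set of coherence measurements.
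\end{abstract}

\maketitle

\section{Introduction}

A qubit that dephases records information about the fields around it, and quantum sensing aims to recover that information~\cite{Degen}. Noise spectroscopy does so when the noise is stationary and Gaussian~\cite{Alvarez,Szankowski}. Nanoscale environments are often neither. A few strongly coupled fluctuators make the noise non-Gaussian~\cite{Paladino}, and preparing the sensor can quench the bath~\cite{WangClerk,Kuffer22}. It is then important to know which conclusions about the environment survive when its model is unknown.

Rosenberg \emph{et al.}~\cite{Rosenberg} addressed this question for the Gaussian process
\begin{equation}
mn''+\Gamma n'+\kappa n=\eta(t),
\label{eq:linear}
\end{equation}
where $\eta$ is white noise. The field $n$ is Markovian for $m=0$ and non-Markovian for $m>0$. They showed that a quench changes the onset of the Ramsey decay from $t^2$ to $t^3$ or $t^5$, respectively, and that stationary underdamped noise produces revivals. They tested the predicted curves on a nitrogen-vacancy (NV) center. They expected the qualitative signatures to carry over to nonlinear dynamics, but left non-Gaussian and fully quantum environments open.

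Existing methods beyond Gaussian noise answer different questions. Polyspectra can be reconstructed order by order~\cite{Norris}, and short repeated Ramsey measurements sample multi-time correlations at small phase~\cite{Jin}. Comparing a sequence with its time reverse detects departures from equilibrium~\cite{Kuffer25}, but gives no contrast for time-reversible classical noise, whatever its inertia. Closest to our protocol are two works that use the sum and the difference of the phases acquired in adjacent windows. Curtis, Yacoby and Demler isolate a fourth cumulant from them~\cite{Curtis}. Wang uses them to bound the dimension of a register that simulates the noise; for exact simulation this is already infinite when $m=0$ in Eq.~(\ref{eq:linear})~\cite{HeWang}. Inertial corrections to spin echoes have also been calculated for specified Brownian dynamics~\cite{Tothova}. To our knowledge, no earlier result bounds the inertia of an unknown nonlinear environment from sensor signals at arbitrary coupling.

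To this end, we prove an inequality between two decay curves whose only environmental parameter is the memory time $t_m=2m/\Gamma$. We show that it is optimal for each environment separately, so that it determines $t_m$. We then extend it to quenches and to quantum spin baths.

The tools are established ones. We use the operator description of dephasing~\cite{AndersonKubo,Torrey} together with a reflection about the midpoint of the sequence. For $m=0$ this is the reflection positivity of reversible Markov processes~\cite{OS}. For $m>0$ that positivity fails, and we control the failure with the velocity Poincar\'e inequality of kinetic theory~\cite{DMS}. Our contribution is the resulting closed inequality between measured signals, its optimality, and its extensions. The work is analytical, and the proofs are in the appendices.

\section{Analytical Framework for Quantum Sensing of Memory in Stationary and Non-Stationary, Non-Gaussian Noise}

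\subsection{Mirror pairs of sensing sequences}

The sensor is a qubit with Hamiltonian $n(t)\sigma_z/2$, controlled by instantaneous $\pi$ pulses. Each pulse reverses the sign with which the phase accumulates. Fix a sign pattern $z(s)=\pm1$ for $s\geq0$. We also allow $|z|\leq1$, since intermediate values are limits of rapidly alternating signs.

For a total duration $t$, run the pattern up to $t/2$ and then run it backwards. The two halves contribute the phases
\begin{equation}
\varphi_1=\int_0^{t/2}z(s)\,n(s)\,ds,\qquad
\varphi_2=\int_0^{t/2}z(s)\,n(t-s)\,ds .
\end{equation}
A $\pi$ pulse at the midpoint reverses their relative sign. This defines a \emph{mirror pair} of coherences and signals,
\begin{equation}
W_\pm(t)=\left\langle e^{i(\varphi_2\pm\varphi_1)}\right\rangle,\qquad S_\pm(t)=|W_\pm(t)| .
\end{equation}
For $z=1$, $S_+$ is the Ramsey signal and $S_-$ is the Hahn echo of the same total duration.

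\subsection{Nonlinear fluctuation model}

We replace Eq.~(\ref{eq:linear}) by
\begin{equation}
mq''+\Gamma q'+\nabla U(q)=\eta(t),\qquad n(t)=V(q(t)),
\label{eq:model}
\end{equation}
where $q\in\mathbb R^d$ and $\langle\eta_j(t)\eta_k(t')\rangle=A\delta_{jk}\delta(t-t')$. The temperature is $\theta=A/2\Gamma$. With $v=q'$, the equilibrium distribution is $\mu\propto e^{-(U+mv^2/2)/\theta}$.

We assume that $U$ is smooth and bounded below, that $\mu$ is normalizable, and that $|V|$ has a finite equilibrium mean. Otherwise $d$, $U$, $V$ and $A$ are arbitrary and unknown. For $m=0$ the results also cover any time-homogeneous Markov environment obeying detailed balance, such as interacting telegraph fluctuators.

As in Ref.~\cite{Rosenberg}, ``non-Markovian'' will mean $m>0$. We quantify it by the memory time
\begin{equation}
t_m=2m/\Gamma ,
\end{equation}
which is the time called $t_c$ in that work when $m\neq0$.

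\subsection{What Ramsey decay alone can witness}
\label{sec:ramsey}

For any stationary noise, the Ramsey coherence has a non-negative line shape~\cite{AndersonKubo}: $W(t)=\int e^{i\omega t}p(d\omega)$ for a probability measure $p$. Since $\cos2x=2\cos^2x-1$, Jensen's inequality gives
\begin{equation}
\mathrm{Re}\,W(2t)\geq2\,[\mathrm{Re}\,W(t)]^2-1 .
\end{equation}
An onset $1-\mathrm{Re}\,W\propto t^k$ violates this whenever $k>2$. The $t^3$ and $t^5$ laws therefore witness non-stationarity without a Gaussian assumption.

Revivals do not generalize in this way. Markovian telegraph noise is known to produce them~\cite{Paladino,Cialdi}. In fact, \emph{every} stationary Ramsey curve is reproduced, to any accuracy on any finite window, by Eq.~(\ref{eq:model}) with $m=0$, $d=1$ and $n=q$ (Appendix~\ref{app:mimic}). Without an assumption on the potential, a witness of memory needs a second curve.

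\subsection{Mirror pairs as a witness of non-Markovian noise: stationary environments}

The second curve enters through its running average,
\begin{equation}
\bar S_\tau(t)=e^{-t/\tau}+\frac1\tau\int_0^t e^{-(t-s)/\tau}S_-(s)\,ds,\qquad \bar S_0=S_- .
\label{eq:average}
\end{equation}
This is the echo passed through a low-pass filter with time constant $\tau$ and initial value $1$.

\medskip\noindent\textbf{Result 1 (lag inequality).} \emph{Let the environment (\ref{eq:model}) be at equilibrium. For every pattern $z$, every $t\geq0$ and every $\tau\geq t_m$,}
\begin{equation}
\max\{S_+(t),S_-(t)\}\leq\bar S_\tau(t).
\label{eq:lag}
\end{equation}

The proof is in Appendix~\ref{app:lag}. For $m=0$ it says that the central pulse can never reduce the signal. A Ramsey revival thus certifies memory once it rises above the Hahn echo. More generally, a violation at a trial value $\tau$ proves that $t_m>\tau$.

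The mechanism is as follows. The central pulse can only do harm if the acquired phase is correlated with the \emph{velocity} of the environment at the midpoint. Friction and its accompanying noise erase such correlations at the rate $\Gamma/m$ or faster, and the coherence stored in them is lost for good. An excess of $S_+$ over $S_-$ must therefore be paid for by later decay.

Integrating Eq.~(\ref{eq:lag}) makes this explicit. For any window $[0,T]$,
\begin{equation}
\hat t\,[z,T]\equiv\frac{\displaystyle\int_0^T\max\{S_+(t)-S_-(t),0\}\,dt}{1-\max\{S_+(T),S_-(T)\}}\;\leq\;t_m ,
\label{eq:area}
\end{equation}
where $\hat t=0$ if the numerator vanishes. In particular, the total area by which the Ramsey curve exceeds the Hahn echo is at most $2m/\Gamma$. If both curves have tails $S_\pm\simeq a_\pm e^{-t/T_\varphi}$ with $a_\pm>0$, then also
\begin{equation}
t_m\geq T_\varphi\,(1-a_-/a_+).
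\label{eq:tail}
\end{equation}

Although Eq.~(\ref{eq:area}) uses no information about $U$ or $V$, it cannot be improved by supplying that information.

\medskip\noindent\textbf{Result 2 (variational formula).} \emph{Let the environment (\ref{eq:model}) be at equilibrium. Let $V$ be smooth and non-constant, and let its gradient, its Hessian and $\nabla U\cdot\nabla V$ have finite mean squares. Then}
\begin{equation}
\frac{2m}{\Gamma}=\sup_{z,T}\;\hat t\,[z,T],
\label{eq:variational}
\end{equation}
\emph{where the supremum runs over patterns with finitely many $\pi$ pulses.}

\medskip
The proof is in Appendix~\ref{app:variational}. It follows that $t_m$ is the smallest $\tau$ for which Eq.~(\ref{eq:lag}) holds for all sequences. The optimizing limit probes the familiar initial slope of the velocity autocorrelation. The benefit of Eq.~(\ref{eq:variational}) is that no extrapolation to that limit is needed, because every measurement along the way is a valid lower bound.

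Three pulses suffice to detect $m>0$. Take $z=1$ on $[0,b)$, $z=-1$ on $[b,2b)$ and $t=4b$. Then $S_+$ is the two-pulse Carr--Purcell signal and $S_-$ is the signal of three equally spaced pulses. Under the assumptions of Result 2, for any $m>0$,
\begin{equation}
S_+-S_-=2b^4\langle n'^2\rangle+o(b^4),
\label{eq:three}
\end{equation}
which is positive for small $b$ at any damping.

\subsection{Mirror pairs as a witness of non-Markovian noise: quenched environments}
\label{sec:quench}

After a quench, some restriction on the environment is unavoidable. Take any noise and any finite set of $\pi$-pulse sequences. Their coherences are reproduced to any accuracy by Eq.~(\ref{eq:model}) with $m=0$, $d=1$, $n=q$, and a suitable potential and initial distribution (Appendix~\ref{app:mimic}). This includes any finite sample of the $t^5$ onset.

The imitation slides down a potential at very low temperature, so it releases free energy rapidly on the scale of $\theta$. Limiting that rate restores the witness. Let $h_s$ be the density of the environmental state relative to $\mu$ at time $s$ after the quench. Its excess free energy, in units of $\theta$, is
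\begin{equation}
\mathcal F(s)=\int h_s\ln h_s\,d\mu .
\end{equation}
We time the sequences so that all of them \emph{end} at the same time $t_f$ after the quench.

\medskip\noindent\textbf{Result 3 (lag inequality after a quench).} \emph{Let the environment (\ref{eq:model}) start in any state. Suppose that $\mathcal F$ is finite on $[t_f-T,t_f]$ and that $\mathcal F(s)-\mathcal F(s')\leq\sigma(s'-s)$ for all $s<s'$ in this window. For every pattern $z$, every $t\leq T$ and every $\tau\geq t_m$,}
\begin{equation}
\max\{S_+(t),S_-(t)\}\leq\bar S_\tau(t)+5\sqrt{\sigma t}+2\sqrt{\sigma\tau}.
\label{eq:quench}
\end{equation}

The proof is in Appendix~\ref{app:quench}. The rate $\sigma$ is an input, and we do not claim that the constants are optimal. The correction involves only the rate of free-energy loss, so the environment may be far from equilibrium.

For example, consider the Markovian quench $n(0)=0$ of Eq.~(\ref{eq:linear}). There $\mathcal F=-\frac12[x+\ln(1-x)]$ with $x=e^{-2\kappa s/\Gamma}$, so that
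\begin{equation}
-\mathcal F'(s)=\frac{\kappa}{\Gamma}\,\frac{x^2}{1-x}\leq\frac1{2s}.
\end{equation}
At $\tau=0$ the correction is small for $t\ll t_f$, even if $t_f$ is much shorter than the relaxation time.

\section{Application to Classical and Quantum Environments}

\subsection{Probing linear Langevin noise}

Equation~(\ref{eq:linear}) allows a direct comparison with Ref.~\cite{Rosenberg}. Let $\omega_0=\sqrt{\kappa/m}$ and let $\Delta^2$ be the equilibrium variance of $n$. The following statements are derived in Appendix~\ref{app:linear} and summarized in Table~\ref{tab:compare}.

For stationary noise, a Ramsey revival requires $\omega_0t_m>5$. The Ramsey signal already exceeds the Hahn echo at long times when $\omega_0t_m>2$. In that range, Eq.~(\ref{eq:tail}) certifies the value
\begin{equation}
t_m\left(1-\frac{4}{\omega_0^2t_m^2}\right)\frac{1-e^{-2B}}{2B},
\qquad
B=\frac{\Delta^2}{\omega_0^2}\left(1-\frac{4}{\omega_0^2t_m^2}\right).
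\label{eq:linearbound}
\end{equation}
This tends to $t_m$ for weak damping and weak coupling. A single added pulse then recovers the memory time without assuming that the noise is Gaussian.

For the quench $n(0)=n'(0)=0$ with any $m>0$, short sequences of the type used in Eq.~(\ref{eq:three}) give $S_+-S_-\to1$ at suitably strong coupling. They therefore exclude all $m=0$ environments with any prescribed finite $\sigma$.

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|}\hline
\textbf{Witness} & \textbf{Valid beyond Gaussian noise} & \textbf{Range in Eq.~(\ref{eq:linear})} & \textbf{Information on $t_m$}\\ \hline
Ramsey revival~\cite{Rosenberg} & No & Needs $\omega_0t_m>5$ & Fit to Eq.~(\ref{eq:linear})\\ \hline
Ramsey above Hahn echo & Yes & All $\omega_0t_m>2$ & Lower bound\\ \hline
Two pulses above three & Yes & All $m>0$ & Lower bound\\ \hline
All mirror pairs & Yes & All $m>0$ & Exact value\\ \hline
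\end{tabular}
\caption{Witnesses of non-Markovian noise at equilibrium.}
\label{tab:compare}
\end{table}

\subsection{Probing a quantum spin bath}
\label{sec:spin}

The lag inequality does not require a classical field. Consider any finite number of spins $1/2$ in the maximally mixed state, with Pauli operators $X_j,Y_j,Z_j$. Let the joint Hamiltonian of sensor and bath be $H+\sigma_zV/2$, where the bath operators $H$ and $V$ are real matrices in the $Z$ basis. This includes Zeeman and secular dipolar terms, and couplings $V=\sum_j(a_jZ_j+b_jX_j)$. Let each spin also undergo local Lindblad dephasing, with coherence time $T_{2,j}$.

Then Eqs.~(\ref{eq:lag})--(\ref{eq:tail}) hold with
\begin{equation}
t_m=2\max_jT_{2,j}
\end{equation}
at any interaction strength, with the back-action of the sensor included (Appendix~\ref{app:lag}). A measured $\hat t$ thus proves that some bath spin has $T_{2,j}\geq\hat t/2$. We do not claim the equality (\ref{eq:variational}) for these baths.

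\subsection{Experimental requirements}

Independent equilibrium environments obey Result 1 jointly, with the largest of their memory times. Native static or Markovian noise therefore cannot create a false positive and need not be subtracted. Taking moduli removes any fixed detuning.

Equation~(\ref{eq:average}) is an average, so a uniform error $\varepsilon$ in the two curves changes Eq.~(\ref{eq:lag}) by at most $2\varepsilon$. For classical equilibrium noise, a pulse of duration $t_p$ contributes at most $2t_p\langle|n|\rangle$ to this error. Indeed, removing the noise during the pulse moves the Bloch vector by at most $\int|n|\,dt$ in each of the real and ideal sequences, and the two then coincide. The $344$~ns pulses of Ref.~\cite{Rosenberg} are too long for this estimate to be useful at the noise strengths injected there. A test in that setup would need faster pulses, or a pause in the injected waveform during each pulse.

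\section{Conclusions}

Ramsey decay witnesses non-stationarity for noise of any statistics, but it cannot by itself witness memory in an unknown stationary environment. Comparing a mirror-symmetric sequence with its centrally refocused partner removes this limitation. The resulting inequality holds at all times and couplings. It detects inertia at any damping, and its optimum over sequences equals $2m/\Gamma$ for nonlinear environments of any dimension.

Some limits remain. The witness concerns inertia, so it does not respond to the memory that arises from hidden coordinates with $m=0$. Driven steady states without detailed balance are not covered. The sequences used to prove Eq.~(\ref{eq:variational}) have small contrast, and finding the best sequence for a given number of shots is an open problem.

\section*{Declarations}
No experiments or simulations were performed, and no data were generated.

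\appendix

\section{Derivation of the lag inequality}
\label{app:lag}

\subsection{Operator form}

Consider a complex Hilbert space with inner product $(f,g)$, antilinear in $f$, and a conjugation $f\mapsto\bar f$. Let $L$ generate a contraction semigroup, let $\hat V$ be bounded and self-adjoint, and let $\Theta$ be self-adjoint with $\Theta^2=1$. All three commute with the conjugation. Write $f^{\rm o}=(f-\Theta f)/2$ for the odd part of $f$. We assume, for some $\tau>0$,
\begin{align}
&\Theta L\Theta=L^\dagger,\qquad \Theta\hat V\Theta=\hat V, \label{eq:H1}\\
&\mathrm{Re}\,(f,Lf)\leq-\frac2\tau\|f^{\rm o}\|^2\quad\text{on the domain of }L. \label{eq:H2}
\end{align}

Let $z$ take the values $z_1,\dots,z_k$ on consecutive intervals of lengths $\delta_1,\dots,\delta_k$ that fill $[0,\ell]$, where $\ell=t/2$. Define
\begin{equation}
F_\pm=e^{(L\pm iz_1\hat V)\delta_1}\cdots e^{(L\pm iz_k\hat V)\delta_k},\qquad
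G=e^{(L+iz_k\hat V)\delta_k}\cdots e^{(L+iz_1\hat V)\delta_1}.
\end{equation}
These describe the first and second halves of the sequence. For a real unit vector $u$, set
\begin{equation}
W^u_\pm(t)=(\Theta u,F_\pm Gu),\qquad f_\ell=Gu,\qquad N(t)=\|f_{t/2}\|^2 .
\end{equation}
Equation~(\ref{eq:H1}) gives $F_-^\dagger=\Theta G\Theta$ and $F_+^\dagger=\Theta\bar G\Theta$, where $\bar G$ is $G$ with $i$ replaced by $-i$. Hence
\begin{equation}
W_+^u=(\Theta\bar f_\ell,f_\ell),\qquad
W_-^u=(\Theta f_\ell,f_\ell)=N-2\|f_\ell^{\rm o}\|^2 .
\label{eq:reflection}
\end{equation}
By the Cauchy--Schwarz inequality, $|W_\pm^u|\leq N$.

Suppose first that $u$ lies in the domain of $L$. Since $\hat V$ is bounded, $f_\ell$ stays in that domain and obeys $\partial_\ell f_\ell=[L+iz(\ell)\hat V]f_\ell$ between pulses. The term with $\hat V$ does not change the norm. Equations~(\ref{eq:H2}) and (\ref{eq:reflection}) then give
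\begin{equation}
\frac{dN}{dt}=\mathrm{Re}\,(f_\ell,Lf_\ell)\leq-\frac2\tau\|f_\ell^{\rm o}\|^2=-\frac{N-W_-^u}{\tau}.
\label{eq:energy}
\end{equation}
Multiplying by $e^{t/\tau}$ and integrating from $N(0)=1$, we obtain
\begin{equation}
|W_\pm^u(t)|\leq e^{-t/\tau}+\frac1\tau\int_0^te^{-(t-s)/\tau}\,|W_-^u(s)|\,ds .
\label{eq:general}
\end{equation}
The domain of $L$ is dense, so Eq.~(\ref{eq:general}) and the integrated form of Eq.~(\ref{eq:energy}) extend to all real unit vectors $u$.

If $\Theta=1$, Eq.~(\ref{eq:H2}) holds for every $\tau>0$. Equation~(\ref{eq:reflection}) also gives $|W_+^u|\leq W_-^u$ directly, which is the case $\tau=0$.

\subsection{Langevin environments}

Take the space $L^2(\mu)$. Let $L$ be the generator of the process $\xi_s=(q(s),v(s))$, let $\hat V$ be multiplication by $V$, and let $(\Theta f)(q,v)=f(q,-v)$. On smooth functions of compact support,
\begin{equation}
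L=\Big[v\cdot\nabla_q-\frac1m\nabla U\cdot\nabla_v\Big]
+\frac\Gamma m\Big[\frac\theta m\nabla_v^2-v\cdot\nabla_v\Big].
\end{equation}
We use one published theorem: for smooth $U$, the closure of this operator is maximally dissipative (Ref.~\cite{HelfferNier}, Sec.~5.2, after rescaling and conjugating by the square root of the Gibbs density). These functions thus form a core for $L$, and it suffices to check Eqs.~(\ref{eq:H1}) and (\ref{eq:H2}) on them.

The first bracket is antisymmetric in $L^2(\mu)$ and odd under $\Theta$. The second is symmetric and even. This proves Eq.~(\ref{eq:H1}). Integration by parts gives
\begin{equation}
-\mathrm{Re}\,(f,Lf)=\frac\Gamma m\,\frac\theta m\|\nabla_vf\|^2
\geq\frac\Gamma m\|f-\langle f\rangle_v\|^2\geq\frac\Gamma m\|f^{\rm o}\|^2 ,
\end{equation}
where $\langle f\rangle_v$ is the velocity average at fixed $q$. The first inequality is the Poincar\'e inequality for a Gaussian of variance $\theta/m$. The second holds because $f^{\rm o}$ is also the odd part of $f-\langle f\rangle_v$. Since $\Gamma/m=2/t_m$, Eq.~(\ref{eq:H2}) holds for all $\tau\geq t_m$. For $m=0$, detailed balance makes $L$ self-adjoint, and we take $\Theta=1$.

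The Feynman--Kac formula identifies
\begin{equation}
W_\pm^u(t)=\left\langle(\Theta u)(\xi_0)\;e^{i(\varphi_2\pm\varphi_1)}\;u(\xi_t)\right\rangle_{\rm eq},
\label{eq:FK}
\end{equation}
where the average is over equilibrium trajectories. For $u=1$ these are the measured coherences, and Eq.~(\ref{eq:general}) becomes Eq.~(\ref{eq:lag}).

It remains to allow unbounded $V$ and general $z$. Truncate $V$ and approximate $z$ by step functions. The phases converge almost surely because $\int_0^t|n|\,ds$ is almost surely finite. Dominated convergence in Eqs.~(\ref{eq:FK}) and (\ref{eq:general}) completes the proof.

\subsection{Spin baths and independent environments}

For $M$ spins, take the space of bath operators with $(f,g)=2^{-M}\mathrm{tr}(f^\dagger g)$. Set
\begin{equation}
\bar f=f^\dagger,\qquad \Theta f=f^{\mathsf T},\qquad
\hat Vf=\tfrac12(Vf+fV),\qquad Lf=i[H,f]+\mathcal Df,
\end{equation}
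where $\mathcal Df=\sum_j(Z_jfZ_j-f)/2T_{2,j}$. In the frame that follows the pulses, the Heisenberg equation for $\sigma_+\otimes f$ has generator $L\pm i\hat V$, according to the current sign. The coherences are therefore $W_\pm^u$ with $u$ the identity.

Because $H$ and $V$ are symmetric matrices, transposition reverses the commutator and commutes with $\hat V$. The map $\mathcal D$ is self-adjoint, non-positive and diagonal on Pauli strings, and it commutes with $\Theta$. This gives Eq.~(\ref{eq:H1}). A Pauli string that is odd under transposition contains some $Y_j$, so $\mathcal D$ damps it at a rate of at least $1/T_{2,j}$. This gives Eq.~(\ref{eq:H2}) for $\tau\geq2\max_jT_{2,j}$.

For two independent environments, the generators and couplings add and $\Theta=\Theta_1\otimes\Theta_2$. The projector on the odd part is bounded by the sum of the two individual odd projectors. Equation~(\ref{eq:H2}) therefore holds with the larger of the two values of $\tau$.

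\subsection{Area and tail bounds}

For $t_m=0$, both bounds follow from $S_+\leq S_-$. Otherwise put $\tau=t_m$. Equations~(\ref{eq:average}) and (\ref{eq:lag}) give
\begin{equation}
\max\{S_+-S_-,0\}\leq\bar S_\tau-S_-=-\tau\,\frac{d\bar S_\tau}{dt}.
\end{equation}
The integral over $[0,T]$ is at most $\tau[1-\bar S_\tau(T)]$. Applying Eq.~(\ref{eq:lag}) at $T$ yields Eq.~(\ref{eq:area}).

Equation~(\ref{eq:tail}) is trivial if $\tau\geq T_\varphi$. If $\tau<T_\varphi$, then $e^{t/T_\varphi}\bar S_\tau(t)\to a_-/(1-\tau/T_\varphi)$. By Eq.~(\ref{eq:lag}) this limit is at least $a_+$, which is Eq.~(\ref{eq:tail}).

\section{Derivation of the variational formula}
\label{app:variational}

In view of Eq.~(\ref{eq:area}), we need only construct sequences with $\hat t\to t_m$ when $m>0$.

\subsection{Correlation of the field derivative}

We have $n'(t)=g(\xi_t)$ with $g=v\cdot\nabla V$. The correlation $K(t)=\langle n'(0)n'(t)\rangle$ is continuous, and $K(0)=(\theta/m)\langle|\nabla V|^2\rangle>0$. It\^o's formula gives
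\begin{equation}
dg=\Big(r-\frac\Gamma m g\Big)dt+\frac1m\nabla V\cdot\eta\,dt,\qquad
r=\sum_{jk}v_jv_k\,\partial_j\partial_kV-\frac1m\nabla U\cdot\nabla V .
\end{equation}
By assumption, $r$ is square integrable and the noise term integrates to a square-integrable martingale. Since $r$ is even in $v$ and $g$ is odd, $\langle gr\rangle=0$. Multiplying by $g(\xi_0)$ and averaging, we find
\begin{equation}
K(0)-K(\delta)=\frac\Gamma mK(0)\,\delta+o(\delta).
\label{eq:slope}
\end{equation}

\subsection{Optimizing sequences}

Let $w_b(s)$ equal $-b^{-2}$ on $[0,b)$, $+b^{-2}$ on $[b,2b)$ and zero elsewhere. Then $\int w_b(s)n(a\pm s)\,ds$ is $\pm$ an average of $n'$ near $a$, and it converges in mean square to $\pm n'(a)$ as $b\to0$. For $2b<\delta$ and $\epsilon\leq b^2$, choose
\begin{equation}
z(s)=\epsilon\,[w_b(s)-w_b(s-\delta)],\qquad T=2\delta+4b .
\end{equation}
The first term correlates the phase with the velocity, and the second undoes this a time $\delta$ later.

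Write $\varphi_j=\epsilon\psi_j$. The $\psi_j$ have zero mean and finite variance, so
\begin{equation}
S_\pm=1-\frac{\epsilon^2}{2}\langle(\psi_2\pm\psi_1)^2\rangle+o(\epsilon^2).
\label{eq:weak}
\end{equation}
For $4b\leq t\leq2\delta$, only the first term of $z$ contributes. Hence
\begin{equation}
\lim_{b\to0}\lim_{\epsilon\to0}\frac{S_+(t)-S_-(t)}{\epsilon^2}
=-2\lim_{b\to0}\langle\psi_1\psi_2\rangle=2K(t).
\end{equation}
At $t=T$ we have $\psi_1\to n'(0)-n'(\delta)$ and $\psi_2\to n'(\delta)-n'(2\delta)$. The denominator of $\hat t$ is at most $1-\frac12[S_+(T)+S_-(T)]$. Divided by $\epsilon^2$, this tends to $2[K(0)-K(\delta)]$ in the same limits. Applying Fatou's lemma to the numerator at each limit gives, for small $\delta$,
\begin{equation}
\sup_{z,T}\hat t\;\geq\;\frac{\int_0^{2\delta}K(t)\,dt}{K(0)-K(\delta)} .
\end{equation}
By Eq.~(\ref{eq:slope}), the right-hand side tends to $2m/\Gamma$ as $\delta\to0$.

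Finally, fix $z$ and $T$ with $\hat t>0$. Divide $[0,T/2]$ into short cells, and replace $z$ on each cell by a $\pm1$ pattern with one switch and the same mean. The trajectories of $n$ are continuous, so the phases converge as the cells shrink. By dominated convergence, so do $S_\pm(t)$ and $\hat t$. Finite $\pi$-pulse patterns therefore give the same supremum, which proves Eq.~(\ref{eq:variational}).

For the pattern in Eq.~(\ref{eq:three}), $\varphi_1/b^2\to-n'(0)$ and $\varphi_2/b^2\to n'(0)$ in mean square. Their squares are thus uniformly integrable, and Eq.~(\ref{eq:weak}) applies with $\epsilon=b^2$. This gives Eq.~(\ref{eq:three}).

\section{Derivation of the bound after a quench}
\label{app:quench}

The functions $u_s=\sqrt{h_s}$ are real unit vectors in $L^2(\mu)$. We show that the measured coherences are close to $W_\pm^u$ with $u=u_{t_f}$, to which Eq.~(\ref{eq:general}) applies.

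\subsection{Consequences of slow free-energy loss}

Take $s<s'$ in the window. Weighting equilibrium trajectories on $[s,s']$ by $h_s(\xi_s)$ gives the true law $P$. Weighting them by $h_{s'}(\xi_{s'})$ gives another probability law $Q$. Their relative entropy is
\begin{equation}
\left\langle\ln h_s(\xi_s)-\ln h_{s'}(\xi_{s'})\right\rangle_P=\mathcal F(s)-\mathcal F(s'),
\end{equation}
a standard identity of stochastic thermodynamics~\cite{Esposito}. Relative entropy is at least $\int(\sqrt{dP}-\sqrt{dQ})^2$, as follows from $-\ln x\geq1-x$. Therefore
\begin{equation}
\left\langle[u_s(\xi_s)-u_{s'}(\xi_{s'})]^2\right\rangle_{\rm eq}
=2-2\big(u_s,e^{(s'-s)L}u_{s'}\big)\leq\sigma(s'-s).
\label{eq:hellinger}
\end{equation}
With $\delta=s'-s$, this implies $\|e^{\delta L}u_{s'}\|\geq1-\sigma\delta/2$. The integrated form of Eq.~(\ref{eq:energy}) with $z=0$ then gives
\begin{equation}
\frac4\tau\int_0^\delta\big\|(e^{\ell L}u_{s'})^{\rm o}\big\|^2d\ell\leq1-\|e^{\delta L}u_{s'}\|^2\leq\sigma\delta .
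\end{equation}
Dividing by $\delta$ and letting $\delta\to0$ at fixed $s'$, we obtain
\begin{equation}
\|u_{s'}-\Theta u_{s'}\|^2\leq\sigma\tau .
\label{eq:odd}
\end{equation}
For $m=0$ the left-hand side vanishes, so this also holds at $\tau=0$.

\subsection{Comparison of the coherences}

Consider a sequence of duration $t=2\ell$ that ends at $t_f$, and shift the trajectory so that the sequence occupies $[0,t]$. On equilibrium trajectories define
\begin{equation}
\begin{aligned}
\alpha&=u_{t_f-t}(\xi_0), &\quad \zeta&=u_{t_f-\ell}(\xi_\ell), &\quad \beta&=u(\xi_t),\\
&&\tilde\zeta&=(\Theta u_{t_f-\ell})(\xi_\ell), & \tilde\beta&=(\Theta u)(\xi_0).
\end{aligned}
\end{equation}
Each has unit root-mean-square norm. Equations~(\ref{eq:hellinger}) and (\ref{eq:odd}) give
\begin{equation}
\|\alpha-\beta\|\leq\sqrt{\sigma t},\qquad
\|\alpha-\zeta\|,\ \|\zeta-\beta\|\leq\sqrt{\sigma t/2},\qquad
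\|\zeta-\tilde\zeta\|\leq\sqrt{\sigma\tau}.
\end{equation}
Equation~(\ref{eq:H1}) gives $(\Theta u,e^{\ell L}\Theta u_{t_f-\ell})=(u_{t_f-\ell},e^{\ell L}u)$, so $\|\tilde\zeta-\tilde\beta\|=\|\zeta-\beta\|$. By the triangle inequality, $\|\alpha-\tilde\beta\|\leq\sqrt{2\sigma t}+\sqrt{\sigma\tau}$.

The measured coherence is the equilibrium average of $\alpha^2e^{i(\varphi_2\pm\varphi_1)}$. By Eq.~(\ref{eq:FK}), $W_\pm^u$ is the same average with $\alpha^2$ replaced by $\tilde\beta\beta$. Writing $\alpha^2-\tilde\beta\beta=\alpha(\alpha-\beta)+\beta(\alpha-\tilde\beta)$, we find
\begin{equation}
|W_\pm(t)-W_\pm^u(t)|\leq(1+\sqrt2)\sqrt{\sigma t}+\sqrt{\sigma\tau}\equiv\varepsilon(t).
\end{equation}
The vector $u$ is the same for all durations because the sequences share their end time. Since $\varepsilon$ is non-decreasing, substituting on both sides of Eq.~(\ref{eq:general}) gives $S_\pm(t)\leq\bar S_\tau(t)+2\varepsilon(t)$. At $\tau=0$ we use $|W_+^u|\leq W_-^u$ instead. As $2(1+\sqrt2)<5$, this proves Eq.~(\ref{eq:quench}).

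\section{Markovian realizations of given sensor signals}
\label{app:mimic}

\subsection{Stationary Ramsey curves}

For stationary noise and $\Phi(t)=\int_0^tn(s)\,ds$, we have $W(t-t')=\langle e^{i\Phi(t)}e^{-i\Phi(t')}\rangle$, with $W(-t)=W(t)^*$. Thus $W$ is continuous and positive definite, and Bochner's theorem gives the line shape $p$ of Sec.~\ref{sec:ramsey}.

Approximate $p$ weakly by a finite mixture $\tilde p$ of Gaussians with a common width. The Fourier transforms then converge uniformly on bounded intervals. Fix $\theta$, and set $U=-\theta\ln\tilde p$, $m=0$ and $A=2\Gamma\theta$. The stationary solution has the law of $y(t/\Gamma)$, where $y$ is a continuous process that does not depend on $\Gamma$ and has marginal $\tilde p$. As $\Gamma\to\infty$, $\Phi(t)\to t\,y(0)$ uniformly on bounded intervals, almost surely. The Ramsey curve therefore converges uniformly there to the Fourier transform of $\tilde p$.

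\subsection{Finite sets of sequences after a quench}

Let $0=s_0<\dots<s_J$ contain all start, end and pulse times. Each coherence has the form $\langle\exp(i\sum_jk_j\phi_j)\rangle$, with $k_j\in\{0,\pm1\}$ and $\phi_j=\int_{s_{j-1}}^{s_j}n\,ds$. It depends only on the law of $(\phi_j)$ modulo $2\pi$. Approximate this law by finitely many points $(\phi_j^{(a)})$ with weights $p_a$.

For each $a$, define a step function with the value
\begin{equation}
\frac{\phi_j^{(a)}+2\pi N_{aj}}{s_j-s_{j-1}}\quad\text{on }(s_{j-1},s_j).
\end{equation}
Choose the integers $N_{aj}$ so that these values increase strictly in the lexicographic order of $(a,j)$. The step functions are then increasing, occupy disjoint intervals of values, and have the required phases. Approximate them in $L^1$ by smooth functions $x_a(s)$ with $x_a'>0$ and disjoint ranges.

On these ranges define $U'(x_a(s))=-\Gamma x_a'(s)$, and extend $U$ smoothly so that it is quadratic and confining at infinity. Each $x_a$ solves Eq.~(\ref{eq:model}) with $m=0$ and $A=0$. Start the environment at $x_a(0)$ with probability $p_a$. Since $U'$ is Lipschitz, the trajectories converge uniformly to $x_a$ as $A\to0$. For small $A>0$, all the coherences are reproduced to the desired accuracy.

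\section{Ramsey and echo exponents for linear noise}
\label{app:linear}

For stationary noise obeying Eq.~(\ref{eq:linear}), the Ramsey signal is $e^{-\chi(t)}$. Here $\chi''=C$ is the correlation function and $\chi(0)=\chi'(0)=0$. For $t>0$, $C''+2C'/t_m+\omega_0^2C=0$, with $C(0)=\Delta^2$ and $C'(0)=0$. Integrating once and twice gives
\begin{equation}
\omega_0^2\chi'=\frac{2}{t_m}(\Delta^2-C)-C',\qquad
\omega_0^2\chi=\frac{2}{t_m}(\Delta^2t-\chi')+\Delta^2-C .
\label{eq:chi}
\end{equation}

\subsection{Threshold for revivals}

A revival requires $\chi'<0$ at some time. For $\omega_0t_m\leq1$ we have $C>0$, so there is none. Otherwise let $\Omega=(\omega_0^2-t_m^{-2})^{1/2}$ and $x=\Omega t_m$, so that~\cite{Rosenberg}
\begin{equation}
C(t)=\Delta^2e^{-t/t_m}\left(\cos\Omega t+x^{-1}\sin\Omega t\right).
\end{equation}
The local minima of $\chi'$ at $t>0$ are the zeros of $C$ with $C'>0$. They lie at $\Omega t=2\pi j-\arctan x>3\pi/2$ with $j\geq1$, where $C'=\Delta^2\omega_0e^{-t/t_m}$. By Eq.~(\ref{eq:chi}), a revival requires
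\begin{equation}
\sqrt{1+x^2}\;e^{-3\pi/(2x)}>2 .
\end{equation}
The left-hand side increases with $x$ and is below $1.99$ at $x=5$. Hence $\omega_0t_m>x>5$.

\subsection{Long-time tails}

As $t\to\infty$, Eq.~(\ref{eq:chi}) gives $\chi=t/T_\varphi+B+o(1)$, with $T_\varphi=t_m\omega_0^2/2\Delta^2$ and $B$ as in Eq.~(\ref{eq:linearbound}). For Gaussian noise the echo exponent is $4\chi(t/2)-\chi(t)=t/T_\varphi+3B+o(1)$. Thus $a_-/a_+=e^{-2B}$, and Eq.~(\ref{eq:tail}) gives Eq.~(\ref{eq:linearbound}).

\subsection{Contrast after a quench}

For $n(0)=n'(0)=0$ and $m>0$, the derivative $n'$ is a centered Gaussian process. It is continuous in mean square and has positive variance at any $t_f>0$. Use the pattern of Eq.~(\ref{eq:three}), ending at $t_f$. Then $\varphi_1/b^2\to-n'(t_f)$ and $\varphi_2/b^2\to n'(t_f)$, so the variances $D_\pm=\langle(\varphi_2\pm\varphi_1)^2\rangle$ obey $D_+/D_-\to0$ as $b\to0$.

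Rescaling the coupling by $\lambda$ gives $S_\pm=e^{-\lambda^2D_\pm/2}$. With $\lambda^2=(D_+D_-)^{-1/2}$ we obtain $S_+\to1$ and $S_-\to0$, while $5\sqrt{\sigma t}\to0$. Equation~(\ref{eq:quench}) with $\tau=0$ is therefore violated for any fixed $\sigma$.

\end{document}
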